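\documentclass[12pt]{article}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\begin{titlepage}
\setcounter{page}{0}
\vskip 1cm
\begin{center}
{\LARGE\bf Global stability and optimal escape rates}\\
\vskip 0.4cm
{\LARGE\bf in Schwarzian mechanics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm
\begin{abstract} \noindent
A Schwarzian mode $\rho(t)$ driven by a source, and a damped oscillator controlled by this mode, arise together from the Einstein equations and the geodesics of a Brinkmann--like metric. Galajinsky solved the system for a constant source, found it unstable, and asked whether globally stable solutions exist. We settle the question. If the null energy condition holds and the spacetime is not flat, then in at least one direction of time every nonzero trajectory of the oscillator reaches distances of order $t^2$. Every trajectory with nonzero angular momentum reaches $t^{5/2}\exp\big((K_*-o(1))\sqrt{\ln t}\,\big)$ along a sequence of times, where $K_*=2\sqrt{\ln(3/2)}$. Both rates are optimal, and so is the constant $K_*$. If the energy condition is imposed only on average, there is an infinite--dimensional family of solutions for which all trajectories are bounded. Whatever the source, global stability is destroyed by any change in the initial value of $\rho''/\rho'$.
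\end{abstract}
\end{titlepage}

\noindent
{\bf 1. Introduction}\\

\noindent
The $SL(2,R)$--invariance of the Schwarzian derivative \cite{OT} makes it a natural building block for higher derivative mechanics. In \cite{G1}, Galajinsky introduced the system
\be\label{SM}
S(\rho)\equiv\frac{\rho'''}{\rho'}-\frac 32 {\left(\frac{\rho''}{\rho'}\right)}^2=-f(t),
\ee
\be\label{osc}
x''_i+2\,\frac{\rho''}{\rho'}\,x'_i+\frac 32 {\left(\frac{\rho''}{\rho'}\right)}^2 x_i=0, \qquad i=1,2,3,
\ee
where primes denote time derivatives. Extending the construction in \cite{G0,CGGH}, he obtained (\ref{SM}) from the Einstein equations for the metric
\be\label{metr}
ds^2=-\frac 32 \rho''^2 x_i x_i\, dt^2-dt\, dv+\rho'^2 dx_i dx_i
\ee
with $T_{\mu\nu}=\frac{3}{2\pi}f(t)\xi_\mu\xi_\nu$, $\xi=\partial_v$, and (\ref{osc}) from its geodesic equations. The null energy condition for this source is the inequality $f\geq 0$.

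The analysis in \cite{G1} concerns the constant source $f=2g^2$. In that case (\ref{SM}) has solutions with bounded $\rho'$, $\rho''$, $\rho'''$, but the velocity of the oscillator is unbounded. It was left open whether some other, physically reasonable, source makes both modes stable. Later work addressed the group--theoretic origin of the model and its variational formulations \cite{G2,Kr}, its relation to conformal mechanics \cite{FM}, and higher analogues of the Schwarzian \cite{G3}. To our knowledge, the stability question has remained unanswered.

The purpose of this paper is to answer it for an arbitrary smooth source, and to find the slowest possible runaway when stability fails. Adopting the criterion used in \cite{G1}, we call a solution of (\ref{SM}) on the whole real line {\it globally stable} if $\rho'$, $\rho''$, $\rho'''$ are bounded and every solution $x=(x_1,x_2,x_3)$ of (\ref{osc}) has bounded velocity. We call it {\it confining} if, in addition, every $x$ is bounded. A trajectory is {\it non--radial} if $x\times x'\ne 0$, which is the generic case.

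Our main result is as follows. {\it Let $f\geq 0$, $f\not\equiv 0$, and let $\rho$ be any solution of (\ref{SM}) on the real line. After reversing time if necessary, every nonzero trajectory obeys
\be\label{main1}
X(t)\equiv\max_{0\leq s\leq t}|x(s)|\geq c\,t^2
\ee
for some $c>0$ and all large $t$. Every non--radial trajectory obeys the stronger bounds
\be\label{main2}
X(t)\geq c\,t^{5/2}, \qquad
\limsup_{t\to\infty}\frac{\ln\left(|x(t)|/t^{5/2}\right)}{\sqrt{\ln t}}\geq K_*\equiv 2\sqrt{\ln\tfrac 32}.
\ee
The exponents $2$ and $5/2$ and the constant $K_*$ cannot be increased.} Thus, under the null energy condition, only flat spacetime is globally stable. On the other hand, confining solutions do exist for sources of positive mean whose negative part is arbitrarily small.

In Sect. 2 the system is linearized and the Schwarzian mode is classified for all bounded nonnegative sources. Sect. 3 proves (\ref{main1}) and its optimality. The bounds (\ref{main2}) are derived in Sect. 4, and a source which attains $K_*$ is built in Sect. 5. Sources of variable sign are treated in Sect. 6, and Sect. 7 contains concluding remarks. Throughout, $c$ and $C$ are positive constants which may change from line to line. They may depend on the solution and on fixed parameters, but not on time or on running indices.

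\vspace{0.5cm}

\noindent
{\bf 2. Schwarzian mechanics with a source}\\

\noindent
Both equations are invariant under $\rho\to-\rho$, so we take $\rho'>0$ and set
\be\label{def}
\psi=\frac{1}{\sqrt{\rho'}}, \qquad h=\frac{\psi'}{\psi}=-\frac{\rho''}{2\rho'}, \qquad u_i=\rho' x_i .
\ee
Direct differentiation gives $S(\rho)=-2\psi''/\psi$ and, in view of (\ref{osc}), $u_i''=S(\rho)u_i$. The system therefore becomes
\be\label{lin}
\psi''=\tfrac 12 f\psi, \qquad u''+fu=0, \qquad x=\psi^2u, \qquad \psi>0.
\ee
The first substitution is classical. The second was used in \cite{CGGH} to remove the scale factor from a similar metric. Together with $V=v+\rho'\rho''x_ix_i$, it turns (\ref{metr}) into the plane wave $-fu_iu_i\,dt^2-dt\,dV+du_idu_i$, which is flat only for $f\equiv0$. As in \cite{G1}, stability always refers to the comoving variables $x_i$. Eqs. (\ref{lin}) show the competition which governs the problem: a positive source focuses $u$ but makes $\psi$ grow.

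Let us first describe the Schwarzian mode alone, which requires only standard Sturm theory \cite{H}. Let $f\geq0$ be bounded and not identically zero, and let $\psi_0$ solve the first equation in (\ref{lin}) with $\psi_0(0)=1$, $\psi_0'(0)=0$. Then $\psi_0\geq 1$ is convex and grows at least linearly in one direction. Hence $\rho_0(t)=\int_0^t\psi_0^{-2}$ maps the line onto an interval $(-\ell_-,\ell_+)$ with at least one finite end. By $SL(2,R)$--invariance, the solution with $\rho''(0)/\rho'(0)=y$ is
\be\label{gs}
\rho=\rho(0)+\rho'(0)\,\frac{\rho_0}{D}, \qquad D=1-\tfrac 12 y\rho_0 .
\ee
Put $y_\pm=\pm2/\ell_\pm$, with $2/\infty=0$, so that $y_-<y_+$. If $y$ lies outside $[y_-,y_+]$, then $D$ has a zero and $\rho$ has a pole. If $y=y_\pm$, the solution exists for all times, but $\rho_0/D$ is unbounded as $t\to\pm\infty$.

If $y_-<y<y_+$, then $D\geq c$ and $\rho_0/D$ is bounded. Thus $\rho$ and $\rho'=\rho'(0)(\psi_0D)^{-2}$ are bounded. Moreover, $h'=\frac12f-h^2$, and a solution of this equation with $h^2>\frac12\sup f$ at some instant blows up in the future or in the past. So $h$ is bounded, and so are $\rho''=-2h\rho'$ and $\rho'''=(6h^2-f)\rho'$.

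Thus {\it every bounded source $f\geq0$, $f\not\equiv0$, has a nonempty open interval of initial values $y$ for which $\rho$ and its first three derivatives are bounded.} This extends the stability result of \cite{G1}, and also delimits it. For $f=2g^2$ one has $y_\pm=\pm2|g|$. The interior of the interval gives the $\tanh$ solutions of \cite{G1}, and its ends give the exponential ones. The exterior gives the singular $\coth$ branch, which is absent from \cite{G1} and is displayed in \cite{FM}.

\vspace{0.5cm}

\noindent
{\bf 3. Extended dynamics under the null energy condition}\\

\noindent
In this section and the next, $f\geq0$ and $f\not\equiv0$, but $f$ need not be bounded. Since $\psi$ is not constant, a shift of time and possibly a reflection ensure that $\psi'(0)>0$. By convexity, $\psi'$ is nondecreasing and
\be\label{conv}
\psi(t)\geq\psi'(s)(t-s), \qquad 0\leq s\leq t.
\ee
If $\rho$ is bounded, then $\psi'$ takes both signs, and the bounds below hold in both directions of time.

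For $t\geq0$ let us use $\sigma=\ln(\psi/\psi(0))\in[0,\infty)$ as the evolution parameter, and denote $d/d\sigma$ by a dot. In this section $x$ stands for one component of the trajectory which is not identically zero. Eq. (\ref{osc}) reads $x''-4hx'+6h^2x=0$. Since $x'=h\dot x$ and $h'=\frac12f-h^2$, it becomes
\be\label{damp}
\ddot x+(q-5)\dot x+6x=0, \qquad q=\frac{f}{2h^2}=\frac{d\ln\psi'}{d\sigma}\geq0.
\ee
The source now acts as an arbitrary nonnegative friction. As is customary for linear systems with an uncertain coefficient \cite{MP}, we look for a piecewise linear Lyapunov function. The combinations
\be
A=3x-\dot x, \qquad B=\tfrac14(3\dot x-2x)
\ee
satisfy $\dot x=\frac27(A+6B)$, and (\ref{damp}) gives
\be
\dot A=2A+\tfrac27\,q\,(A+6B), \qquad \dot B=3B-A-\tfrac{3}{14}\,q\,(A+6B).
\ee
It follows that
\be
\begin{aligned}
A\dot A&\geq\left(2-\tfrac{10}{7}q\right)A^2 &&\mbox{if } |A|\geq|B|,\\
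B\dot B&\geq\left(2-\tfrac{3}{2}q\right)B^2 &&\mbox{if } |B|\geq|A|.
\end{aligned}
\ee
The function $N=\max(|A|,|B|)$ is positive and locally Lipschitz, and so $\dot N\geq(2-\frac32q)N$ almost everywhere. By the expression for $q$ in (\ref{damp}), $N\psi^{-2}\psi'^{3/2}$ is nondecreasing. Hence
\be\label{N}
N\geq c\,\psi^2\,\psi'^{-3/2}.
\ee

Next we compare $N$ with $X$. Let $\sigma\geq1$. By the mean value theorem, $|\dot x|\leq2X$ at some point of $[\sigma-1,\sigma]$, where $X$ is evaluated at the right end. Because $q\geq0$, Eq. (\ref{damp}) implies $\frac{d}{d\sigma}|\dot x|\leq5|\dot x|+6X$ on this interval. Therefore $|\dot x(\sigma)|\leq8e^5X$, and $N\leq CX$.

Let $t_1$ be the time at which $\sigma=1$. For $t_1\leq s\leq t$, the last bound and (\ref{N}) give $\psi'(s)\geq c\,\psi(s)^{4/3}X(t)^{-2/3}$. Also $\psi'(s)\geq\psi'(0)$. Consequently
\be
t-t_1=\int_{\psi(t_1)}^{\psi(t)}\frac{d\psi}{\psi'}\leq C\int_0^\infty\min\left(1,X(t)^{2/3}\psi^{-4/3}\right)d\psi=4C\sqrt{X(t)},
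\ee
which proves (\ref{main1}). In particular, $\max_{[0,t]}|x'|\geq ct$ for large $t$. Thus {\it no nonzero trajectory has bounded velocity}, however its initial data are tuned.

The exponent in (\ref{main1}) is optimal. If $f$ has compact support, then $\psi$ is linear at late times. The solution $u$ which is constant at late times gives $|x|\sim Ct^2$.

\vspace{0.5cm}

\noindent
{\bf 4. Escape rate of non--radial trajectories}\\

\noindent
The vector $u\times u'=\psi^{-4}x\times x'$ is conserved. For a non--radial trajectory we may rotate and rescale $x$ so that $u=(u_1,u_2,0)$ and $u_1u_2'-u_2u_1'=1$. For $s\geq0$, the function
\be
w(t)=u_1(s)u_2(t)-u_2(s)u_1(t)
\ee
solves $w''+fw=0$ with $w(s)=0$, $w'(s)=1$, and it obeys $|w(t)|\leq|u(s)||u(t)|$.

Fix $0<\epsilon<1$. Let $s^*\in(s,\infty]$ be the first time after $s$ at which $w'=\epsilon$. Between $s$ and $s^*$ the function $w$ is positive and concave, so
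\be\label{w}
\epsilon(t-s)\leq w(t)\leq t-s.
\ee
The left inequality, together with $|u|=|x|/\psi^2$ and (\ref{conv}), yields
\be\label{key1}
\epsilon\,(t-s)^3\,\psi(s)^2\,\psi'(s)^2\leq|x(s)|\,|x(t)|, \qquad s\leq t\leq s^*.
\ee
The right inequality and (\ref{conv}) give $\psi(t)\geq\psi'(s)w(t)$. If $s^*$ is finite, then $\int_s^{s^*}fw=1-\epsilon$, and hence
\be\label{key2}
\psi'(s^*)=\psi'(s)+\frac12\int_s^{s^*}f\psi\geq e^{\gamma/2}\,\psi'(s), \qquad \gamma=2\ln\frac{3-\epsilon}{2}>0.
\ee
These two inequalities quantify the competition noted in Sect. 2. By (\ref{key1}), a long interval without focusing makes $x$ large. By (\ref{key2}), each act of focusing multiplies $\psi'$ by almost $3/2$ or more.

Let us first apply them on an interval $[2T,4T]$. Put $s_0=2T$ and $s_{k+1}=\min(s_k^*,4T)$. As long as $s_k<4T$, we have $\psi'(s_k)\geq e^{\gamma k/2}\psi'(T)$ and $\psi(s_k)\geq T\psi'(T)$. Since $\psi'$ is bounded on the interval, the sequence reaches $4T$ in finitely many steps. By (\ref{key1}),
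\be
s_{k+1}-s_k\leq\left(\frac{X(4T)^2}{\epsilon\,T^2\psi'(T)^4}\right)^{1/3}e^{-\gamma k/3}.
\ee
The left hand sides add up to $2T$, while the right hand sides form a convergent geometric series. Therefore
\be\label{52}
X(4T)\geq c\,\psi'(T)^2\,T^{5/2},
\ee
which contains the first bound in (\ref{main2}).

To obtain the second bound, suppose that for some $K>0$
\be\label{ass}
X(t)\leq C\,t^{5/2}e^{K\sqrt{\ln t}}, \qquad t\geq1.
\ee
We shall show that $K\geq K_*$. Every $s^*$ is now finite, since otherwise (\ref{key1}) would force $|x(t)|\geq ct^3$ for large $t$. Define
\be
T_0=2, \qquad T_{n+1}=(2T_n)^*, \qquad P_n=\psi'(T_n), \qquad z_n=\sqrt{\ln T_n}.
\ee
By (\ref{key2}) and (\ref{conv}), $P_n\geq ce^{\gamma n/2}$ and $\psi(2T_n)\geq P_nT_n$. Applying (\ref{key1}) with $s=2T_n$, $t=T_{n+1}$, and using (\ref{ass}), we find
\be
(T_{n+1}-2T_n)^3\,T_n^2P_n^4\leq C\,(T_nT_{n+1})^{5/2}e^{2Kz_{n+1}}.
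\ee
If $T_{n+1}\geq4T_n$, then $T_{n+1}-2T_n\geq\frac12T_{n+1}$, and this gives
\be\label{ratio}
\frac{T_{n+1}}{T_n}\leq C\left(\frac{e^{Kz_{n+1}}}{P_n^2}\right)^4.
\ee
On the other hand, (\ref{52}) with $T=T_n$ and (\ref{ass}) show that $P_n^2\leq Ce^{Kz_n}$. The bracket in (\ref{ratio}) is thus bounded away from zero. After enlarging $C$, Eq. (\ref{ratio}) holds also when $T_{n+1}<4T_n$. Its logarithm gives, for all $n$,
\be\label{rec}
z_{n+1}^2-z_n^2\leq C+4Kz_{n+1}-4\gamma n.
\ee

Dividing (\ref{rec}) by $z_{n+1}+z_n$ shows that the increments $z_{n+1}-z_n$ are bounded. Hence $\alpha=\limsup z_n/n$ is finite. Summing (\ref{rec}) over $0\leq n<m$, dividing by $m^2$, and taking the upper limit, we obtain
\be
\alpha^2\leq2K\alpha-2\gamma \qquad\Rightarrow\qquad K^2\geq(K-\alpha)^2+2\gamma\geq2\gamma.
\ee
Since $\epsilon$ is arbitrary, $K^2\geq4\ln\frac32=K_*^2$. If the upper limit in (\ref{main2}) were less than $K_*$, then (\ref{ass}) would hold with some $K<K_*$. This completes the proof of (\ref{main2}).

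\vspace{0.5cm}

\noindent
{\bf 5. A source with the slowest escape}\\

\noindent
Inequality (\ref{key2}) is nearly saturated when the source is concentrated at the end of a long interval. This suggests a train of widely separated pulses. Such trains are familiar as thin lenses in beam optics \cite{CS} and as sparse potentials in spectral theory \cite{P}. We choose the spacings and strengths as follows:
\be
b=\tfrac94, \qquad r_n=b^{n^2}, \qquad \Delta_n=r_nr_{n+1}, \qquad t_0=0, \qquad t_{n+1}=t_n+\Delta_n,
\ee
\be\label{source}
f(t)=\sum_{n\geq1}k_n\,\chi(|t|-t_n), \qquad k_n=\frac{1}{\Delta_{n-1}}+\frac{1}{\Delta_n}.
\ee
Here $\chi\geq0$ is a smooth function of unit integral supported in $[0,1]$. Since $\Delta_n/\Delta_{n-1}=b^{4n}$, one has
\be\label{kt}
k_n<\tfrac12, \qquad k_nr_n\leq\frac{2}{r_{n-1}}, \qquad \Delta_{n-1}\leq t_n\leq2\Delta_{n-1}, \qquad k_nt_n=1+O(b^{-4n}).
\ee
The source is smooth, even, nonnegative, and of order $1/|t|$ at infinity. We take $\psi=\psi_0$ and $\rho=\rho_0$ as in Sect. 2. Both $\ell_\pm$ are finite, so $\rho$ and its first three derivatives are bounded. By symmetry it suffices to consider $t>0$.

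Let $p_n$ be the constant slope of $\psi$ on $[t_n+1,t_{n+1}]$, so that $0<p_1\leq p_2\leq\dots$. For $n\geq2$, we have $\psi\leq1+p_{n-1}t_n+p_n$ on the pulse $[t_n,t_n+1]$. Integration of $\psi''=\frac12f\psi$ across the pulse gives
\be
p_n\leq p_{n-1}+\tfrac12k_n\left(1+p_{n-1}t_n+p_n\right) \qquad\Rightarrow\qquad \frac{p_n}{p_{n-1}}\leq\frac32+O(b^{-4n}).
\ee
The errors are summable, so $p_n^2\leq Cb^n$. Hence, for $n\geq1$,
\be\label{psib}
\psi(t)^2\leq C\,b^n\,t^2, \qquad t_n\leq t\leq t_{n+1}.
\ee

To estimate $u$, we compare it with a polygonal spiral $U(t)$ in the plane. Let $e_n=(\cos\frac{\pi n}{2},\sin\frac{\pi n}{2})$, set $U(t_n)=r_ne_n$, and interpolate linearly. On $(t_n,t_{n+1})$,
\be
U'=\frac{e_{n+1}}{r_n}-\frac{e_n}{r_{n+1}}, \qquad |U'|\leq\frac{2}{r_n}, \qquad U\wedge U'=1,
\ee
where $\wedge$ is the determinant of two plane vectors. Because $e_{n+1}=-e_{n-1}$, the jump of $U'$ at $t_n$ equals $-k_nU(t_n)$. Thus $U$ is an exact solution for instantaneous pulses.

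Now let $u$ be any scalar solution for the smooth source (\ref{source}), and put $W=u'U-uU'$. Then $u=W\wedge U$ and $u'=W\wedge U'$. The vector $W$ jumps by $k_nu(t_n)U(t_n)$ at $t_n$, and otherwise $W'=-fuU$. It therefore has a constant value $W_n$ between the $n$th pulse and the next one, and
\be\label{dW}
W_n-W_{n-1}=k_n\int_{t_n}^{t_n+1}\chi(t-t_n)\left[u(t_n)U(t_n)-u(t)U(t)\right]dt.
\ee
At the start of the pulse, $|u|\leq r_n|W_{n-1}|$ and $|u'|\leq2|W_{n-1}|/r_{n-1}$. The maxima $M$ and $M_1$ of $|u|$ and $|u'|$ over the pulse obey $M\leq|u(t_n)|+M_1$ and $M_1\leq|u'(t_n)|+k_nM$. By (\ref{kt}),
\be\label{MM}
M\leq6\,r_n|W_{n-1}|, \qquad M_1\leq\frac{14}{r_{n-1}}|W_{n-1}|.
\ee
Also $|U|\leq3r_n$ on the pulse. Thus $|(uU)'|\leq C|W_{n-1}|r_n/r_{n-1}$ there, and (\ref{dW}) gives
\be
|W_n-W_{n-1}|\leq\frac{C}{r_{n-1}^2}|W_{n-1}|.
\ee
Since $\sum r_n^{-2}$ converges, the sequence $W_n$ is bounded. Using (\ref{MM}) on the pulse and $|u|\leq|W_n||U|$ after it, we get $|u|\leq C(r_n+t/r_n)$ on $[t_n,t_{n+1}]$. On this interval, therefore,
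\be\label{ub}
\frac{|u|}{\sqrt t}\leq C\left(\frac{r_n}{\sqrt{t_n}}+\frac{\sqrt{t_{n+1}}}{r_n}\right)
\leq C\left(\sqrt{\frac{r_n}{r_{n-1}}}+\sqrt{\frac{r_{n+1}}{r_n}}\right)\leq C\,b^n.
\ee

Eqs. (\ref{psib}) and (\ref{ub}) give $|x|\leq Cb^{2n}t^{5/2}$. Finally, $\ln t\geq\ln\Delta_{n-1}\geq2(n-\frac12)^2\ln b$, so that $b^{2n}\leq b\exp\sqrt{2\ln b\,\ln t}$. As $2\ln b=K_*^2$, {\it every trajectory for the source (\ref{source}) satisfies}
\be\label{upper}
|x(t)|\leq C\,|t|^{5/2}\,e^{K_*\sqrt{\ln|t|}}, \qquad |t|\geq1.
\ee
Hence the upper limit in (\ref{main2}) equals $K_*$ for all non--radial trajectories of this model. Neither $K_*$ nor the exponent $5/2$ can be increased.

\vspace{0.5cm}

\noindent
{\bf 6. Globally stable solutions}\\

\noindent
Let us now allow $f$ to change sign. In terms of the conformal time of \cite{CGGH}, Eq. (\ref{osc}) describes an undamped oscillator with a nonnegative squared frequency:
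\be\label{hill}
\frac{d^2x}{d\eta^2}+p\,x=0, \qquad d\eta=\frac{dt}{\rho'^2}, \qquad p=\tfrac32\rho'^2\rho''^2, \qquad p\,d\eta=\tfrac32\rho''^2dt.
\ee
We use two classical results of Lyapunov for such an equation with continuous $p\geq0$ \cite{L,MW,H}. First, if $p\not\equiv0$ has period $\Lambda$ and $\Lambda\int_0^\Lambda p\,d\eta\leq4$, then all solutions and their first derivatives are bounded. Second, if a nonzero solution vanishes at $\eta_1<\eta_2$, then $(\eta_2-\eta_1)\int_{\eta_1}^{\eta_2}p\,d\eta\geq4$.

Let $\rho'$ be any smooth, positive, nonconstant function of period $\tau$ such that
\be\label{crit}
\int_0^\tau\frac{dt}{\rho'^2}\ \int_0^\tau\rho''^2\,dt\leq\frac83,
\ee
and define $f$ by (\ref{SM}). The first of Lyapunov's results shows that $x$ and $x'=\rho'^{-2}dx/d\eta$ are bounded. Hence {\it every such $\rho$ is confining}. Since $f=2h'+2h^2$, the mean of the source is strictly positive,
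\be
\frac1\tau\int_0^\tau f\,dt=\frac{1}{2\tau}\int_0^\tau\left(\frac{\rho''}{\rho'}\right)^2dt>0.
\ee
As $t$ is an affine parameter on the geodesics along which it is not constant, the null energy condition holds on average. An explicit example is
\be
\rho=t+\frac{\delta}{\omega}\sin\omega t, \qquad
f=\frac{\delta\,\omega^2\cos\omega t}{1+\delta\cos\omega t}+\frac{3\delta^2\omega^2\sin^2\omega t}{2(1+\delta\cos\omega t)^2},
\ee
with $\omega>0$ and $0<\delta\leq\frac13$. The left hand side of (\ref{crit}) equals $2\pi^2\delta^2(1-\delta^2)^{-3/2}$, which is at most $3\pi^2/(8\sqrt2)<8/3$. The source tends to zero uniformly as $\delta\to0$. An arbitrarily weak violation of the energy condition thus suffices for confinement.

The violation must, however, recur forever. Consider any confining solution and a non--radial trajectory, for which
\be\label{ang}
|x\times x'|=L\,\psi^4, \qquad L=\mbox{const}>0.
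\ee
By (\ref{ang}) and the boundedness of $\rho'$, the function $\psi$ lies between two positive constants. Then $\psi'=-\frac12\psi^3\rho''$ is bounded as well. The polar angle in the plane of motion advances at the rate $L\psi^4/|x|^2\geq c$. A Cartesian component of $x$ in this plane therefore has zeros separated by bounded gaps. By the second of Lyapunov's results, $\int\rho''^2dt\geq c$ over each gap. Hence $\int_I\psi'^2dt\geq c|I|-C$ for every interval $I$. Integration by parts gives
\be
\int_I\psi'^2dt=\psi\psi'\Big|_{\partial I}-\frac12\int_If\psi^2dt\leq C+C\int_I\max(-f,0)\,dt.
\ee
Thus {\it for every confining solution, the negative part of $f$ has an average bounded away from zero over all sufficiently long intervals.}

Finally, no choice of source makes global stability robust. Suppose that a single non--radial trajectory has bounded velocity. Then $|x|\leq C(1+|t|)$, and (\ref{ang}) implies $\rho'\geq c(1+|t|)^{-1/2}$. So $\rho$ maps the real line onto itself. A solution of (\ref{SM}) with the same source and a different value of $\rho''(0)/\rho'(0)$ is a fractional linear function of $\rho$ which is not affine. Its denominator must vanish at some finite time. Hence {\it for any $f$, at most one value of $\rho''(0)/\rho'(0)$ gives a globally stable solution, and if there is such a value, every other one leads to a pole.}

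\vspace{0.5cm}

\noindent
{\bf 7. Conclusion}\\

\noindent
We have solved the global stability problem posed in \cite{G1}. A bounded nonnegative source always admits stable motions of the Schwarzian mode, but unless it vanishes it drives every nonzero trajectory of the oscillator to arbitrarily large distances. The slowest possible escape is $t^2$ for radial motion and, in the sense of (\ref{main2}) and (\ref{upper}), $t^{5/2}\exp\big(2\sqrt{\ln(3/2)\ln t}\,\big)$ for all other trajectories. Confinement becomes possible when the energy condition is imposed only on average, at the price of fine tuning the initial data of the Schwarzian mode.

Several questions remain. Our bounds do not decide whether a non--radial trajectory can beat (\ref{upper}) by a factor $\exp\big(o(\sqrt{\ln t})\big)$. For sources which make $\rho'$ decay exponentially, it would be of interest to find the least escape exponent of a radial trajectory, which parametric resonance can lower. One may also ask how the optimal rates change for anisotropic versions of the metric (\ref{metr}).

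\end{document}
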